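\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathscr L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Emin}{E_{\min}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\diff}{\,\mathrm d}

\begin{document}

\title{A short proof of the absence of embedded eigenvalues\\ for BGK waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Had\v zi\'c and Moreno proved that the one-dimensional Vlasov-Poisson system, linearised about a Bernstein-Greene-Kruskal (BGK) wave of small spatial period, has no non-zero embedded eigenvalues. We give a short and elementary proof. The eigenvalue equation is solved on each periodic orbit, and the resulting small denominator is cancelled by a Lipschitz estimate in which the variable is the period of the orbit. This yields a pointwise bound on the eigenfunction, uniform in the eigenvalue, which the Poisson equation turns into a contradiction.

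The argument needs no Fourier series, no energy identity and no sharp asymptotics of the period function. It also applies to eigenfunctions that are merely integrable, and to equations of state with no monotonicity.
\end{abstract}

\tableofcontents

\section{Introduction}

The Vlasov-Poisson system describes collisionless electrons that move in their own electric field and in that of immobile ions. Bernstein, Greene and Kruskal~\cite{BGK} found that it has many spatially periodic equilibria in which some of the electrons are trapped. The essential spectrum of the linearisation about such a wave fills the imaginary axis, and a non-zero eigenvalue on that axis would be an undamped oscillation. Ruling out these eigenvalues is thus a first step towards Landau damping.

Despr\'es~\cite{Despres} proved linear damping for Boltzmannian waves of small period. Guo and Lin~\cite{GuoLin} constructed spectrally stable waves whose distribution function is flat in and near the trapped region. Had\v zi\'c and Moreno~\cite{HM} excluded non-zero embedded eigenvalues for waves of small period with a general equation of state. The aim of this paper is to prove their theorem by a much shorter route.

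We use the normalisation of~\cite{HM}. Once position and velocity have been rescaled by the spatial period $\eps>0$, the system is posed on $\Omega=\TT\times\R$, $\TT=\R/\Z$, and reads
\begin{equation}\label{E:VP}
\pa_tf+v\pa_xf+\pa_x\varphi\,\pa_vf=0,\qquad -\pa_{xx}\varphi=\rho_+(x)-\eps\int_\R f\diff v .
\end{equation}

\subsection{Steady states}

Given a potential $\varphi_0$ and an equation of state $\mu$, put
\[
f_0=\mu(\eps^2E),\qquad E(x,v)=\tfrac12v^2-\varphi_0(x),
\]
and let the second equation in~\eqref{E:VP} define the ion density $\rho_+$. Then $(f_0,\varphi_0)$ is a steady state. Our first hypothesis concerns the shape of the potential.
\begin{enumerate}
\item[(H1)] $\varphi_0\in C^3(\TT)$ has exactly two critical points, a minimum $\varphi_0(0)=0$ and a maximum at $x_0\in(0,1)$, and $\varphi_0''(0)>0>\varphi_0''(x_0)$.
\end{enumerate}
The characteristic system
\begin{equation}\label{E:CS}
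\dot x=v,\qquad \dot v=\varphi_0'(x)
\end{equation}
then has an elliptic point at the energy $\Emin=-\varphi_0(x_0)$ and a hyperbolic point at the energy $0$. Orbits with energy in $I_1=(\Emin,0)$ are trapped, and those with energy in $I_2=(0,\infty)$ wind around the torus. For $E\in I=I_1\cup I_2$ they are periodic in $\Omega$, with minimal period $T(E)$. We further assume the following.
\begin{enumerate}
\item[(H2)] $T'\ne0$ on $I_1$, and $\liminf_{E\downarrow\Emin}|T'(E)|>0$.
\item[(H3)] $\mu$ is $C^2$ on $[\Emin,0]$ and, separately, on $(0,\infty)$. Moreover $\int_0^\infty|\mu'(e)|\sqrt e\diff e<\infty$ and
\begin{equation}\label{E:MU}
|\mu'(e)|+e|\mu''(e)|\le Ce^{-\frac12}(1+e)^{-\frac12},\qquad e>0 .
\end{equation}
\end{enumerate}

\begin{remark}[The hypotheses of~\cite{HM}]\label{R:HYP}
Condition (H1) is $(\varphi1)$--$(\varphi2)$ of~\cite{HM}, where strict convexity and concavity are used as sign conditions on $\varphi_0''$. Condition (H2) follows from $(\varphi4)$, which asks that the continuous function $T'$ have no zero on $[\Emin,0)$. Condition (H3) follows from $(\mu1)$--$(\mu3)$. We need neither the condition $(\varphi3)$, which makes $\rho_+$ positive, nor the monotonicity condition $(\mu4)$.

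The theorem in~\cite{HM} also mentions the criterion
\[
(\varphi4^*)\qquad \varphi_0'^2+2\big(\varphi_0(x_0)-\varphi_0\big)\varphi_0''>0\quad\text{on }(0,1)\setminus\{x_0\},
\]
which is introduced there as a sufficient condition for $(\varphi4)$. It gives $T'>0$ on $I_1$, see Remark~\ref{R:STAR}. Together with the inequality $T'(\Emin)>0$, which belongs to the set-up of~\cite{HM}, it therefore gives (H2). That endpoint inequality does not follow from $(\varphi4^*)$ alone. It is needed in the proof in~\cite{HM} as well as in ours, and we make no claim about potentials for which it fails.
\end{remark}

\subsection{Linearisation and time-energy coordinates}

Write $m(E)=\eps^2\mu'(\eps^2E)$ and $\D=v\pa_x+\varphi_0'\pa_v$. The linearised equation is $\pa_tg+\LL g=0$, where
\begin{equation}\label{E:L}
\LL g=\D g+m(E)\,v\,\varphi_g'(x),\qquad \varphi_g''=\eps\int_\R g\diff v .
\end{equation}
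As in~\cite{HM}, the operator $\LL$ acts in the (complexified) Hilbert space
\[
\HH=\Big\{g:\ \iint_\Omega\frac{|g|^2}{|m(E)|}\diff x\diff v<\infty,\ \ \iint_\Omega g\diff x\diff v=0\Big\},
\]
with domain $\{g\in\HH:\D g\in\HH\}$. Elements of $\HH$ vanish a.e.\ on the set where $m(E)=0$. Two routine facts are checked in Appendix~\ref{A:SPECTRAL}: $\HH\subset L^1(\Omega)$, and the essential spectrum of $\LL$ lies in $i\R$.

For $E\in I$ let $r=r(E)=\sqrt{2(E-\Emin)}$, and let $t\mapsto(X,V)(t,E)$ be the solution of~\eqref{E:CS} with initial value $(x_0,r)$. As $E$ runs through $I$ and $t$ through $[0,T(E))$, this $C^1$ map covers
\[
\Omega_+=\{\Emin<E<0\}\cup\{E>0,\ v>0\}
\]
exactly once. Its Jacobian is $V\pa_EV-\varphi_0'(X)\pa_EX=\pa_E\big(\frac12V^2-\varphi_0(X)\big)=1$. In the coordinates $(t,E)$ we thus have
\begin{equation}\label{E:COORD}
\diff x\diff v=\diff t\diff E,\qquad \D=\pa_t,\qquad \int_0^{T(E)}|V|\diff t\le2 ,
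\end{equation}
where the last bound holds because an orbit crosses each position at most twice per period. Up to a null set, $\Omega$ is the union of $\Omega_+$ and its image under $v\mapsto-v$.

\subsection{Main result}

\begin{theorem}[Absence of embedded eigenvalues]\label{T:MAIN}
Assume \emph{(H1)--(H3)}. There is an $\eps_0>0$ with the following property. If $0<\eps<\eps_0$, $\om\in\R\setminus\{0\}$, and $g\in L^1(\Omega)$ has zero integral and solves
\begin{equation}\label{E:EV}
\LL g=i\om g
\end{equation}
in the sense of distributions, then $g=0$. In particular, the operator $\LL$ on $\HH$ has no non-zero embedded eigenvalues.
\end{theorem}

The last sentence is the main theorem of Had\v zi\'c and Moreno~\cite[Theorem 1.10]{HM}. For smooth decreasing $\mu$ they deduce from it, by the RAGE theorem, that the field decays in time average.

\begin{remark}
The proof treats the regions $\{E>0,\ \pm v>0\}$ separately. It therefore applies unchanged when $f_0$ is given in these regions by two different profiles satisfying \emph{(H3)}, as in the multi-branched case of~\cite[Appendix C]{HM}.
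\end{remark}

The proof in~\cite{HM} builds on the work of Had\v zi\'c, Rein, Schrecker and Straub~\cite{HRSS} on the gravitational problem. It expands the eigenfunction in a Fourier series in the angle variable, inserts the series into an energy identity, and integrates by parts near each resonance. The resulting sums are estimated in elliptic, hyperbolic and exterior zones by means of sharp asymptotics for $T$, $T'$ and $T''$. We keep three ideas from these two papers: a resonance forces a coefficient of the potential to vanish, monotonicity of the period controls the small denominators, and smallness of $\eps$ closes the argument. None of their lemmas is used.

Solving the Vlasov equation along characteristics is standard in the study of BGK waves, see~\cite{Lin,GuoLin}. Dividing by a symbol on whose zero set the numerator vanishes is familiar from Agmon's work on Schr\"odinger operators~\cite{Agmon}. The substitution in Lemma~\ref{L:IN} and the resulting formula for $T'$ are classical in the theory of period functions, see~\cite{Schaaf,ChowWang}. What we add is the estimate of the separation of orbits by the difference of their periods, and the pointwise bound that it gives.

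{\em Other related work.}
Weder~\cite{Weder} has recently developed a stationary scattering theory in H\"older spaces for two-species BGK waves, and obtains damping for data in the absolutely continuous subspace. Bian, Grenier, Huang and Pausader study waves of small amplitude that bifurcate from a homogeneous state; see~\cite{BGHP}, whose Section 1.6 summarises their results for the Vlasov-Poisson system. For nonlinear damping near homogeneous equilibria we refer to Mouhot and Villani~\cite{MV}.

\subsection{Proof strategy}

On a periodic orbit, \eqref{E:EV} is a linear ordinary differential equation. Up to a harmless error, its periodic solution has modulus
\[
\frac{|\om\,m(E)\,b(E)|}{|1-e^{-i\om T(E)}|},\qquad b(E)=\int_0^{T(E)}e^{-i\om t}\varphi_g(X(t,E))\diff t .
\]
The denominator is comparable to $|\om|\,|T(E)-T_*|$, where $T_*$ is the nearest multiple of $2\pi/\om$. Since $g$ is integrable, $mb$ vanishes wherever the denominator does. It is therefore enough to show that $m$ and $b$ are Lipschitz functions \emph{of the period}, up to an integrable weight. The factors $|\om|$ and $|T(E)-T_*|$ then cancel, and only the nearest resonance ever has to be considered. This gives $\|g\|_{L^1}\le C\|\varphi_g'\|_{L^\infty}$, whereas the Poisson equation gives $\|\varphi_g'\|_{L^\infty}\le\eps\|g\|_{L^1}$.

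\bigskip

{\bf Plan of the paper.}
Section~\ref{S:ORBITS} contains the estimates on the steady state. Section~\ref{S:ABSENCE} proves the pointwise bound and Theorem~\ref{T:MAIN}. Appendix~\ref{A:SPECTRAL} verifies the two facts about $\HH$ and $\LL$ quoted above. Throughout, $0<\eps\le1$, and $c,C$ denote positive constants that depend only on $\varphi_0$ and $\mu$. We write $A\asymp B$ if $cB\le A\le CB$.

\section{The period function and the separation of orbits}\label{S:ORBITS}

We measure the rate at which neighbouring orbits separate by
\[
M(E)=\int_0^{T(E)}|\pa_EX(t,E)|\diff t ,
\]
and we use the weight
\[
w(E)=\frac1{r(E)}\ \text{ on } I_1,\qquad w(E)=E^{-\frac12}\ \text{ on } I_2 .
\]
By (H1), $\varphi_0(x)\asymp\operatorname{dist}(x,\Z)^2$.

\begin{lemma}[Outside the separatrix]\label{L:OUT}
The period is a decreasing $C^1$ bijection from $I_2$ onto $(0,\infty)$, and $\int_{I_2}wT^2\diff E<\infty$. On $I_2$ we have
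\[
T\ge c(1+E)^{-\frac12},\qquad |T'|\ge cE^{-1}(1+E)^{-\frac12},\qquad M\le|T'| .
\]
\end{lemma}

\begin{proof}
With $u=\sqrt{2(E+\varphi_0(x))}$ we have $T=\int_0^1u^{-1}\diff x$ and $T'=-\int_0^1u^{-3}\diff x$. Hence $c(1+E)^{-1/2}\le T\le(2E)^{-1/2}$, and $T\to\infty$ as $E\to0$. Also $T\le E^{-1/8}\int_0^1\varphi_0^{-3/8}\diff x\le CE^{-1/8}$. The two upper bounds make $wT^2$ integrable. For the lower bound on $|T'|$, restrict the integral to $0<x<\min\{1,\sqrt E\}$, where $u^2\le CE$.

Finally, differentiating $t=\int_{x_0}^{X(t,E)}u^{-1}\diff x$ in $E$ gives, for $0\le t\le T$,
\[
0\le\pa_EX=V\int_{x_0}^{X}u^{-3}\diff x\le V|T'| .
\]
Since $\int_0^TV\diff t=1$, it follows that $M\le|T'|$.
\end{proof}

\begin{lemma}[Inside the separatrix]\label{L:IN}
The period is an increasing $C^1$ bijection from $I_1$ onto an interval $(\Tmin,\infty)$ with $\Tmin>0$, and $\int_{I_1}wT^2\diff E<\infty$. On $I_1$ we have
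\[
T'\ge c,\qquad M\le C\Big(T'+\frac1r\Big).
\]
\end{lemma}

\begin{proof}
{\em Step 1. A coordinate in which the orbits are circles.}
Let $R=r(0)=\sqrt{2\varphi_0(x_0)}$, and let $h:(-R,R)\to(0,1)$ be the increasing bijection with $\varphi_0(h(y))=\frac12(R^2-y^2)$. Differentiating twice gives, for $y\ne0$,
\begin{equation}\label{E:H}
h'=-\frac{y}{\varphi_0'(h)}>0,\qquad yh''=h'+\varphi_0''(h)\,h'^3 .
\end{equation}
Taylor's formula at $x_0$ shows that $h'(y)=|\varphi_0''(x_0)|^{-1/2}+\kappa y+o(y)$ for some $\kappa\in\R$. The right-hand side of the second identity therefore vanishes at $y=0$ and is differentiable there. So $h''$ has a limit at $0$, and $h\in C^2(-R,R)$. Near $x=0$ and $x=1$ we have $|\varphi_0'|\asymp\sqrt{\varphi_0}$, so that
\begin{equation}\label{E:HPRIME}
h'(y)\asymp(R^2-y^2)^{-\frac12},\qquad |y|<R .
\end{equation}
For $|y|$ close to $R$, the derivative $h'$ is large and, since $\varphi_0''(0)>0$, \eqref{E:H} gives $yh''\ge ch'^3$. There both $h'^2$ and $|h''|$ are at most $Cyh''$. On the remaining compact interval all three quantities are bounded. Hence there are constants $C_1,C_2>0$ with
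\begin{equation}\label{E:KEY}
h'^2+2|h''|\le C_1\,yh''+C_2\qquad\text{on }(-R,R).
\end{equation}

{\em Step 2. The period.}
From now on $h$ and its derivatives are evaluated at $y=r\sin\alpha$. By~\eqref{E:H}, the solution of~\eqref{E:CS} is
\begin{equation}\label{E:PARAM}
X(\tau,E)=h(r\sin\alpha),\quad V(\tau,E)=r\cos\alpha,\quad\text{where}\quad \tau(\alpha,r)=\int_0^\alpha h'(r\sin\beta)\diff\beta .
\end{equation}
Since $\diff E=r\diff r$, we obtain
\begin{equation}\label{E:T}
T=\int_0^{2\pi}h'\diff\alpha,\qquad r^2\,T'(E)=\int_0^{2\pi}yh''\diff\alpha .
\end{equation}
Integrating~\eqref{E:KEY} now yields
\begin{equation}\label{E:J}
J:=\int_0^{2\pi}\big(h'^2+2|h''|\big)\diff\alpha\le C_1r^2T'+2\pi C_2 .
\end{equation}
As $r\to0$ we have $T\to\Tmin:=2\pi h'(0)$. As $r\to R$ we have $T\to\infty$, by~\eqref{E:HPRIME} and Fatou's lemma. Since $T^2\le2\pi J$, \eqref{E:J} shows that $T'\to\infty$ as $r\to R$. Together with (H2) this gives $T'\ge c$ on $I_1$.

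Next, $R^2-y^2\ge\max\{2|E|,R^2\cos^2\alpha\}$, so~\eqref{E:HPRIME} gives $h'\le C|E|^{-1/8}|\cos\alpha|^{-3/4}$. Thus $T\le C|E|^{-1/8}$, and $wT^2$ is integrable on $I_1$.

{\em Step 3. The separation.}
Differentiating the first identity of~\eqref{E:PARAM} in $r$ gives
\[
r\,\pa_EX=h'\sin\alpha-V\pa_r\tau,\qquad\text{where}\quad|\pa_r\tau|\le\int_0^{2\pi}|h''|\diff\alpha\quad\text{for }0\le\alpha\le2\pi .
\]
We integrate over one period, using $\diff t=h'\diff\alpha$ and $\int_0^T|V|\diff t\le2$, and find $rM\le J$. The bound on $M$ follows from~\eqref{E:J}.
\end{proof}

\begin{remark}\label{R:STAR}
By~\eqref{E:H}, the criterion $(\varphi4^*)$ says that $yh''>0$ for $y\ne0$. By~\eqref{E:T} it implies $T'>0$ on $I_1$.
\end{remark}

The second estimate in the next lemma is needed only when $\mu'$ has zeros, which strict monotonicity of $\mu$ does not exclude.

\begin{lemma}[The equation of state]\label{L:M}
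We have $|m|\le C$ on $I_1$ and $|m|\le CwT$ on $I$. If $E$ and $E_*$ lie in the same interval $I_j$ and $m(E_*)=0$, then
\begin{equation}\label{E:MZERO}
|m(E)|\le Cw(E)\,|T(E)-T(E_*)| .
\end{equation}
\end{lemma}

\begin{proof}
On $I_1$ we have $|m|+|m'|\le C$ by (H3), while $w$, $T$ and $T'$ are all bounded below by positive constants. This proves the claims there. On $I_2$, \eqref{E:MU} and $\eps\le1$ give
\[
|m|+E|m'|\le CE^{-\frac12}(\eps^{-2}+E)^{-\frac12}\le CE^{-\frac12}(1+E)^{-\frac12}.
\]
By Lemma~\ref{L:OUT} it follows that $|m|\le CwT$ and $|(\sqrt E\,m)'|\le C|T'|$. Integrating the latter bound from $E_*$ to $E$ gives~\eqref{E:MZERO}.
\end{proof}

\section{Absence of embedded eigenvalues}\label{S:ABSENCE}

Let $\om\in\R\setminus\{0\}$, and let $g\in L^1(\Omega)$ be a solution of~\eqref{E:EV} with zero integral. Then $\varphi_g\in C^1(\TT)$. We fix the free additive constant by $\varphi_g(x_0)=0$ and set $N=\|\varphi_g'\|_{L^\infty}$, so that $|\varphi_g|\le N$. We write $g(t,E)$ for $g(X(t,E),V(t,E))$, and define
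\[
b(E)=\int_0^{T(E)}e^{-i\om t}\varphi_g(X(t,E))\diff t,\qquad E\in I .
\]
The function $b$ is $C^1$. Differentiating it produces no boundary term, because the orbit is back at $x_0$ at time $T(E)$. Hence
\begin{equation}\label{E:B}
|b|\le NT,\qquad |b'|\le NM .
\end{equation}
Moreover $b(E)\to0$ as $E\to\infty$, since $T\to0$. Likewise $b(E)\to0$ as $E\to\Emin$, since the orbit shrinks to $x_0$ while $T$ stays bounded. We accordingly put
\[
b(\Emin)=b(\infty)=0,\qquad T(\Emin)=\Tmin,\qquad T(\infty)=0 .
\]

\subsection{The equation on a single orbit}

We call $E\in I$ \emph{resonant} if $\om T(E)\in2\pi\Z$. As $T$ is strictly monotone on $I_1$ and on $I_2$, the resonant energies form a countable set.

\begin{lemma}\label{L:ODE}
\begin{enumerate}
\item[(a)] For almost every $(t,E)$ with $E\in I$ and $0\le t\le T(E)$,
\begin{equation}\label{E:MOD}
\left|\,|g(t,E)|-\frac{|\om\,m(E)\,b(E)|}{|1-e^{-i\om T(E)}|}\,\right|\le2N|m(E)| .
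\end{equation}
\item[(b)] If $E_*\in I$ is resonant, then $m(E_*)\,b(E_*)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{E:L} and~\eqref{E:COORD}, the eigenvalue equation reads
\[
\pa_t\big(e^{-i\om t}g\big)=-m\,e^{-i\om t}\,\pa_t\big[\varphi_g(X)\big]
\]
in the sense of distributions on $\R\times I$. After modifying $g$ on a null set, we may therefore assume that for a.e.\ $E$ the $T(E)$-periodic function $g(\cdot,E)$ is absolutely continuous and solves this equation. The modulus of the right-hand side is at most $N|m||V|$, so $|g(t,E)|$ differs from $|g(0,E)|$ by at most $2N|m|$ for $0\le t\le T$. Integrating over a full period, and by parts on the right, we get
\[
\big(1-e^{-i\om T}\big)\,g(0,E)=i\om\,m\,b .
\]
This proves (a).

Suppose that $E_*$ is resonant and $m(E_*)b(E_*)\ne0$. Since $mb$ is continuous and $T$ is $C^1$, \eqref{E:MOD} bounds $|g(t,E)|$ from below by a positive multiple of $|E-E_*|^{-1}$ for $E$ near $E_*$. This contradicts $g\in L^1$ and proves (b).
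\end{proof}

\subsection{The pointwise bound}

\begin{proposition}\label{P:POINT}
Almost everywhere in $\Omega_+$ we have $|g|\le CN\,w(E)\,T(E)$. The constant $C$ does not depend on $\om$, $\eps$ or $g$.
\end{proposition}

\begin{proof}
Fix a non-resonant $E\in I_j$. Let $T_*$ be a point of $\frac{2\pi}{\om}\Z$ nearest to $T(E)$, and let $\Delta=|T(E)-T_*|$. Then $|\om|\Delta\le\pi$, so
\[
|1-e^{-i\om T(E)}|=2\sin\frac{|\om|\Delta}2\ge\frac2\pi|\om|\Delta .
\]
In view of~\eqref{E:MOD} and $|m|\le CwT$, it suffices to prove
\begin{equation}\label{E:GOAL}
|m(E)\,b(E)|\le CN\,w(E)\,T(E)\,\Delta .
\end{equation}

If $T_*\in T(I_j)$, let $E_*\in I_j$ be the resonant energy with $T(E_*)=T_*$. Otherwise $T_*\le\inf_{I_j}T$, because $T(I_j)$ is a half-line, and we take $E_*=\Emin$ if $j=1$ and $E_*=\infty$ if $j=2$. In either situation
\[
|T(E)-T(E_*)|\le\Delta ,
\]
and by Lemma~\ref{L:ODE}(b) one of the following two cases occurs.

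{\em Case 1: $E_*\in I_j$ and $m(E_*)=0$.} Then $|m(E)|\le Cw(E)\Delta$ by~\eqref{E:MZERO}, and $|b(E)|\le NT(E)$ by~\eqref{E:B}. This gives~\eqref{E:GOAL}.

{\em Case 2: $b(E_*)=0$.} Then $|b(E)|\le N\big|\int_{E_*}^EM\big|$ by~\eqref{E:B}. If $j=2$, Lemma~\ref{L:OUT} gives $|b(E)|\le N\Delta$, and~\eqref{E:GOAL} follows from $|m|\le CwT$. If $j=1$, write $r=r(E)$ and $r_*=r(E_*)$. By Lemma~\ref{L:IN},
\[
|b(E)|\le CN\big(\Delta+|r-r_*|\big),\qquad |r-r_*|=\frac{2|E-E_*|}{r+r_*}\le\frac{C\Delta}{r}=Cw(E)\Delta .
\]
Now~\eqref{E:GOAL} follows because $|m|\le C$, $w\ge c$ and $T\ge\Tmin$ on $I_1$.
\end{proof}

\subsection{Proof of the main theorem}

By~\eqref{E:COORD}, Proposition~\ref{P:POINT} and Lemmas~\ref{L:OUT} and~\ref{L:IN},
\[
\iint_{\Omega_+}|g|\diff x\diff v\le CN\int_IwT^2\diff E\le CN .
\]
The function $g(x,-v)$ has the same potential as $g$ and solves~\eqref{E:EV} with $-\om$ in place of $\om$, so it obeys the same bound. Hence $\|g\|_{L^1}\le C_*N$, where $C_*$ depends only on $\varphi_0$ and $\mu$. On the other hand, $\varphi_g'$ has mean zero on $\TT$, so the Poisson equation gives $N\le\|\varphi_g''\|_{L^1}\le\eps\|g\|_{L^1}$. Altogether
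\[
\|g\|_{L^1}\le C_*\,\eps\,\|g\|_{L^1},
\]
and $g=0$ whenever $\eps<\eps_0:=\min\{1,1/C_*\}$. By Appendix~\ref{A:SPECTRAL}, a non-zero embedded eigenvalue of $\LL$ has the form $i\om$ with $\om\in\R\setminus\{0\}$, and its eigenfunctions are integrable. So there is no such eigenvalue. \qed

\appendix

\section{Spectral properties}\label{A:SPECTRAL}

By the lemmas of Section~\ref{S:ORBITS},
\[
\iint_\Omega|m|\diff x\diff v\le2\int_I|m|\,T\diff E\le C\int_IwT^2\diff E<\infty .
\]
The Cauchy-Schwarz inequality then shows that $\HH$ embeds continuously in $L^1(\Omega)$.

It follows that $g\mapsto\varphi_g'$ is bounded from $\HH$ to $W^{1,1}(\TT)$, and hence compact from $\HH$ to $L^2(\TT)$. Multiplication by $m(E)v$ is bounded from $L^2(\TT)$ to $\HH$, because (H3) gives
\[
\sup_{x\in\TT}\int_\R|m|v^2\diff v\le C+2\int_0^\infty|m(E)|\,r(E)\diff E<\infty .
\]
The flow of~\eqref{E:CS} preserves $E$ and $\diff x\diff v$, so $\D$ is skew-adjoint on $\HH$. Thus $\LL$ is a compact perturbation of a skew-adjoint operator. By the analytic Fredholm theorem its spectrum is discrete in each of the half-planes $\pm\operatorname{Re}\lambda>0$, and its essential spectrum lies in $i\R$.

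\end{document}
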